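\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}
\title[Ruled quartic surfaces over any field]{Ruled quartic surfaces and Rohn's symmetric form over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruled quartic surfaces are classified up to projective equivalence over any field. Over an algebraically closed field of any characteristic we give normal forms and complete invariants. Rohn's theorem on the symmetrization of curves of bi-degree $(2,2)$ in $\PP^1\times\PP^1$ is extended to an exact criterion for all fields and all such curves. For every number field we find the $d$ for which the symmetrization of smooth curves of bi-degree $(d,d)$ satisfies the Hasse principle. Over $\mathbb{Q}$ they are $d\le 2$ and $d\equiv 5,11,23 \bmod 24$.
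\end{abstract}
\maketitle

\section*{Motivation and History}

The work of Cayley \cite{Cay} and Cremona \cite{Cre} divides the complex ruled quartic surfaces into twelve species. Later accounts are due to Rohn \cite{Rohn}, Edge \cite{Ed}, Bottema \cite{Bot} and Dolgachev \cite[\S 10.4]{Dol}. The finest classification known to us is that of Polo-Blanco, van der Put and Top \cite{PPT}. It consists of 29 connected families, over an algebraically closed field of characteristic different from $2$ and $3$. It does not decide in general when two members of a family are projectively equivalent.

Rohn's equations rest on the fact that a smooth complex curve of bi-degree $(2,2)$ in $\PP^1\times\PP^1$ becomes symmetric after an automorphism of one factor. This is also attributed to Cayley, and Frobenius \cite{Fro} settled the singular complex curves; see \cite[\S 2.3]{DR}. In \cite[\S 4]{PPT} the theorem is derived from the group law, and real curves with a real point are analysed.

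\medskip
Our first purpose is to classify the surfaces themselves, without restriction on the characteristic. Theorem~\ref{pairs} reduces the problem, over any field, to that of a curve on a quadric. Theorem~\ref{species} makes the answer explicit over every perfect field. Theorem~\ref{normal} gives normal forms and complete invariants over every algebraically closed field. New surfaces appear in characteristics $2$ and $3$. For instance, Cremona's second species, which is otherwise self-dual, contains in characteristic $2$ a one-parameter family of surfaces none of which is self-dual.

Our second purpose is to remove the hypotheses from Rohn's theorem. Theorem~\ref{rohn} describes all symmetrizations of any form of bi-degree $(2,2)$ over any field, and shows that their existence obeys the Hasse principle. The last statement makes sense in every bi-degree $(d,d)$. Theorem~\ref{hasse} determines, for every number field, exactly for which $d$ it is true for smooth curves.

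\medskip
Several of the tools are old. The position of the curve of lines in the Grassmann variety, and the symmetric correspondence between intersecting lines, are used in \cite{Rohn,Ed,PPT}. We combine them with Witt's extension theorem. For the relation between the quadrics through an elliptic quartic and its involutions see \cite{BB}. In characteristic $\neq 2,3$, Bhargava and Ho \cite{BH} parametrize nondegenerate $(2,2)$-forms, and $2\times2$ matrices of binary quadratic forms, by curves of genus one with extra data. This is close to species 11 and to the general member of species 1. Rational functions of degree three are classified in all characteristics in \cite{MP}; we include a short argument in the form that we need. The counterexamples in Section~\ref{s4} adapt Wang's example \cite{Wang} and the known construction of polynomials with a root in every completion \cite{BeBi}. A related Hasse principle, for symmetric determinantal representations of plane curves, is studied in \cite{II}.

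\section{Curves on the Klein quadric}

\subsection{Properties of the quadric}
Let $K$ be a field of characteristic $p\ge0$. For a quadratic form $q$ put $q(x,y)=q(x+y)-q(x)-q(y)$. A point $x$ of the quadric $q=0$ is singular if and only if $q(x,\cdot)=0$. If $q(v)\ne0$, the \emph{reflection} with centre $v$ is
\[s_v(x)=x-\frac{q(x,v)}{q(v)}\,v .\]
The hyperbolic plane is denoted by $\HH$. The lines of $\PP^3$ are the points of the quadric $Gr$ defined by $\kappa=p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}$ on $\Lambda=\Lambda^2K^4$. The following facts hold in all characteristics.

\begin{enumerate}
\item[(i)] $\kappa\cong3\HH$, and $g\in \mathrm{GL}_4(K)$ multiplies $\kappa$ by $\det g$. Two lines $w,w'$ meet if and only if $\kappa(w,w')=0$.
\item[(ii)] The maximal linear subspaces of $Gr$ are planes. Those of the \emph{first family} consist of the lines through a point, those of the second of the lines in a plane. The projective transformations over $K$ which preserve $Gr$ and both families form the group $\PGL_4(K)$. A reflection interchanges the families.
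\item[(iii)] (Witt; \cite[Theorem 8.3]{EKM}.) Every isometry between two subspaces of $\Lambda$ extends to an isometry of $\Lambda$.
\end{enumerate}

\subsection{Ruled surfaces and admissible pairs}
A \emph{ruled surface over $K$} is the surface $S\subset\PP^3$ swept out by a geometrically integral curve $C\subset Gr$, defined over $K$, whose linear span $P(C)$ has dimension $r\ge3$.

\begin{lemma}\label{unique}
One has $\deg S=\deg C$, and $C$ is the only curve of lines on $S$. Over $\Kb$ the ruled surfaces are the integral surfaces of degree $\ge3$ which contain infinitely many lines and are not cones.
\end{lemma}

\begin{proof}
We work over $\Kb$. For any integral curve $C\subset Gr$ consider the projection $\pi:\{(w,x)\mid w\in C,\ x\in w\}\to S$. Then $\deg C=\deg\pi\cdot\deg S$. If $r\le2$, then $P(C)\subset Gr$ or $C$ is a conic, so $S$ is a plane, a cone or a quadric.

Let $r\ge3$. A nonzero tangent vector to $C$ at a smooth point $w$ is a nonzero linear map $\theta:w\to\Kb^4/w$, and $d\pi$ is injective at $(w,x)$ whenever $\theta(x)\neq0$. So $\pi$ is separable. If $\deg\pi>1$, then a general line of $C$ meets infinitely many lines of $C$, hence all of them. This gives $P(C)\subset Gr$, contrary to (ii). Thus $\deg S=\deg C\ge3$.

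A line on $S$ which is not in $C$ meets infinitely many lines of $C$. It therefore lies in $P(C)^\perp$, which has dimension $\le1$. A second curve of lines on $S$ would thus be a line of $Gr$, and $S$ would contain a plane. So $C$ is unique, and in particular $S$ is not a cone.
\end{proof}

If $K$ is perfect, it follows that $C$ is defined over $K$ as soon as $S$ is. For imperfect $K$ this requirement is part of our definition.

An \emph{admissible pair} $C\subset Q\subset\PP^r$ over $K$, with $3\le r\le5$, consists of a geometrically integral curve $C$ spanning $\PP^r$ and a quadric $Q$ with an equation
\[q\cong(r-2)\HH\perp q',\qquad \dim q'=5-r .\]
For $r=3$ the condition says that $Q$ has a smooth $K$-point. If $q'=0$, then either $r=5$, or $r=4$ and $Q$ is a cone over $\PP^1\times\PP^1$. In these two cases $Q$ has two families of planes, and the choice of one of them, the \emph{marking}, is part of the pair.

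\begin{theorem}\label{pairs}
Let $K$ be any field and $d\ge3$. The map $S\mapsto (C,\ P(C)\cap Gr)$, with the first family as marking where one is needed, is a bijection from the $\PGL_4(K)$-classes of ruled surfaces of degree $d$ over $K$ to the projective equivalence classes of admissible pairs with $\deg C=d$.
\end{theorem}

\begin{proof}
Let $(U,q')$ be a quadratic space of dimension $m$, and choose a bilinear form $\beta$ with $\beta(x,x)=q'(x)$. Then $x\mapsto(x,\beta(x,\cdot))$ embeds $U$ isometrically in $U\oplus U^*=m\HH$. The orthogonal complement $\{(x,-\beta(\cdot,x))\}$ carries the form $-q'$.

Let $P\subset\Lambda$ be the vector space under $P(C)$. The remark above, applied to $P^\perp$, and (iii) give
\[\kappa|_P\cong(r-2)\HH\perp(-\kappa|_{P^\perp}).\]
So the pair is admissible, and it is marked exactly when $\kappa$ vanishes on $P^\perp$. The map is well defined by Lemma~\ref{unique}. The same remark embeds every admissible $q$ in $3\HH$, and a reflection corrects the marking if necessary. Hence the map is surjective.

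An equivalence between the pairs of $S$ and $S'$ is a linear map $P\to P'$ which multiplies $\kappa$ by a constant. By (i) we may move $S'$ so that the constant is $1$. By (iii) the map extends to an isometry $g$ of $\Lambda$. In the marked case $g$ preserves the families. In the other case there is a $v\in P^\perp$ with $\kappa(v)\ne0$. Then $g$ and $gs_v$ agree on $P$, and one of them preserves the families. Now apply (ii).
\end{proof}

The \emph{dual} of $S$ is the ruled surface obtained by applying a correlation to $C$. This changes only the marking. So a surface with an unmarked pair is self-dual over $K$.

\subsection{The list of ruled quartic surfaces}
A \emph{pencil} on a curve $D$ is a nonconstant morphism $D\to\PP^1$ over $K$, possibly inseparable, taken up to $\PGL_2(K)$. A symmetric form of bi-degree $(2,2)$ in $s,t$ is written as
\[G=g_0X^2+g_1XY+g_2Y^2+g_3XZ+g_4YZ+g_5Z^2,\qquad (X,Y,Z)=(1,s+t,st).\]
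The group $\mathrm{SL}_2$ acts simultaneously on $s$ and $t$. The substitutions $t\mapsto t+\tau$ and $t\mapsto-1/t$ show that
\begin{gather*}
I=g_3-2g_2,\qquad \Pi=g_0g_5-g_1g_4+g_2(g_2+g_3),\\
\Delta=4g_0g_2g_5+g_1g_3g_4-g_0g_4^2-g_2g_3^2-g_5g_1^2
\end{gather*}
are invariants. We call $G$ \emph{regular} if $\Pi\Delta\ne0$, and we put
\[S_G:\quad G(t_1t_3-t_2^2,\ t_1t_4-t_2t_3,\ t_2t_4-t_3^2)=0 .\]
The species below are numbered as by Cremona.

\begin{theorem}\label{species}
Let $K$ be perfect. The ruled quartic surfaces over $K$ fall into twelve species. Species $1$ ($r=4$, $Q$ smooth) consists, up to $\PGL_4(K)$, of the $S_G$ with $G$ regular. Two of these are equivalent if and only if the forms agree up to $K^*$ and $\PGL_2(K)$. The $\PGL_4(K)$-classes in the other species correspond bijectively to the isomorphism classes of the following data on a smooth projective geometrically connected curve $D/K$ of genus $g$.

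\begin{center}\small\upshape
\begin{tabular}{|c|c|c|c|l|}\hline
Species&$g$&$r$&$Q$&Data\\\hline
2&0&4&cone&ordered pair $(u,v)$ of distinct pencils of degree 2\\
3; 4&0&4&cone&pencils $(u,v)$ of degrees $(2,1)$; $(1,2)$, and a point $B\in D(K)$\\
8; 7&0&4&cone&pencils $(u,v)$ of degrees $(3,1)$; $(1,3)$\\\hline
9&0&3&smooth&pencils $u,v$ of degrees 3 and 1\\
5; 11&0; 1&3&smooth&unordered pair $\{u,v\}$ of distinct pencils of degree 2\\\hline
6&0&3&cone&a pencil $u$ of degree 2 and its fibre over a $K$-point\\
12&1&3&cone&a pencil $u$ of degree 2\\
10&0&3&cone&a pencil $u$ of degree 1, an effective divisor $B$ of degree 2,\\
&&&&and a generator $k$ of $O(4)|_B$ up to $K^*$\\\hline
\end{tabular}
\end{center}
In species $5$ and $11$, $u$ and $v$ may also be conjugate pencils over a quadratic extension of $K$.
\end{theorem}

The lines of the surface are recovered from the data by
\begin{equation}\label{pl}
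(p_{12},p_{13},p_{14},p_{23},p_{24},p_{34})=(k,\ hu_1v_1,\ hu_1v_2,\ hu_2v_1,\ hu_2v_2,\ 0).
\end{equation}
Here $u=(u_1:u_2)$ and $v=(v_1:v_2)$, with $v=u$ in species 6, 10, 12. Further $h$ is an equation of $B$, or $1$ if there is no $B$. In species 5, 9, 11 one takes $k=0$. In species 6, $k$ is the equation of the fibre times a quadratic form outside the pencil. In species 10 it is a lift of the given $k$. In the other cases it is any section independent of the other coordinates.

\begin{theorem}\label{normal}
Let $K$ be algebraically closed. Every ruled quartic surface belongs to exactly one species and one row of the table below. Two surfaces of the same species and row are projectively equivalent if and only if their invariants agree. In particular, a row without invariant gives one surface in each of its species.

\begin{center}\small\upshape
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|l|l|}\hline
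Species&Normal form&Conditions&Invariant\\\hline
1&(a) $G=Z^2+cXZ+bX(X+Y)$&$b\ne0$&$(b,c)$\\
&(b) $G=Y^2+cXZ$&$c\ne0,-1$&$c$\\
&(c) $G=Y^2-4XZ+X^2$&$p\ne2,3$&\\\hline
2, 5&$u=t+1/t,\ v=t+\lambda/t$&$\lambda\ne0,1$&$\lambda+1/\lambda$\\
&$u=t^2,\ v=t^2+t$&$p\ne2$&\\
&$u=t^2+\alpha t,\ v=t^2+(\alpha+1)t$&$p=2$&$\alpha$ for 2; $\alpha^2+\alpha$ for 5\\\hline
3, 4, 6&$t+1/t$&&\\
&$t^2$&&\\
&$t^2+t$&$p=2$&\\\hline
7, 8, 9&$t^2+at+1/t$&&$a^3$\\
&$t^3$&&\\
&$t^3+t$&$p=3$&\\\hline
10&$B=[0]+[\infty],\ k=t^4+1$&&\\
&$B=2[\infty],\ k=t^4$&&\\
&$B=2[\infty],\ k=t^4+t^3$&$p=2$&\\\hline
11&$u=|2O|,\ v=|O+P|$&$P\neq O$&class of $(D,O,P)$\\\hline
12&$u=|2O|$&&$j(D)$\\\hline
\end{tabular}
\end{center}
For species $3,4,6$ the pencil of degree $2$ is listed; the point is $\infty$, and the fibre is the one through $\infty$. For species $7,8,9$ the pencil of degree $3$ is listed. For species $11,12$, $(D,O)$ is an elliptic curve.
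\end{theorem}

\begin{remarks}
(1) Numbers 4, 5 and 11 of \cite{PPT}, whose equations there contain free parameters, are one surface each. Number 5 is Rohn's surface $t_3^2(t_2t_3-t_1t_4)=t_4^4$. It is equivalent to $t_3^2(t_2t_3-t_1t_4)=t_4^4+t_3t_4^3$ if and only if $p\ne2$.

(2) Duality interchanges $u$ and $v$. So over $\Kb$ the surfaces which are not self-dual are those of species 3, 4, 7, 8 and, for $p=2$, those in the third row of species 2. On this row duality is $\alpha\mapsto\alpha+1$.
\end{remarks}

\section{Admissible pairs of degree 4}

In this section we prove Theorems~\ref{species} and \ref{normal}. Let $K$ be perfect. Let $D$ be the normalization of $C$, let $L$ be the pullback of $O(1)$ to $D$, and let $W\subset H^0(L)$ be the space of linear forms. Then $\deg L=4$ and $h^0(L)\ge r+1\ge4$. By Clifford's theorem $L$ is not special, so $h^0(L)=5-g$. Hence $(g,r)$ is $(0,4)$, $(0,3)$ or $(1,3)$. Conversely, a system $W$ of degree $4$ without base points and with $\dim W\ge4$ maps $D$ birationally, because the image has degree $\ge3$.

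\subsection{$Q$ is a smooth threefold}\label{s21}
First let $K=\Kb$. Then $C$ is the curve $\nu(t)=(1,t,t^2,t^3,t^4)$. The quadrics through $C$ have the basis
\[x_0x_2-x_1^2,\ \ x_0x_3-x_1x_2,\ \ x_0x_4-x_2^2,\ \ x_1x_3-x_2^2,\ \ x_1x_4-x_2x_3,\ \ x_2x_4-x_3^2 .\]
The rule $q(\nu(s),\nu(t))=(s-t)^2H(s,t)$ sends these to $X^2,XY,Y^2,XZ,YZ,Z^2$. It is therefore an $\mathrm{SL}_2$-equivariant bijection $q\mapsto H$ onto the symmetric forms of bi-degree $(2,2)$.

\subsubsection{$Q$ is smooth if and only if $H$ is regular}
The discriminant of $H(s,\cdot)$ is a binary quartic form in $s$. Move one of its zeros to $\infty$. If $H(\infty,\cdot)=0$, then $x_4$ does not occur in $q$, and $\Pi=0$. Otherwise $H(\infty,\cdot)$ has a double root, which we may take to be $0$ or $\infty$. Up to a scalar and a change of the coordinate $x_4$, this gives one of the shapes
\begin{align*}
\text{(A)}\quad H&=Z^2+cXZ+bXY+aX^2,& q&=x_2x_4+x_3(bx_0+cx_1-x_3)-ax_1^2,\\
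\text{(B)}\quad H&=Y^2+cXZ+bXY+aX^2,& q&=x_0x_4+x_1(cx_3-ax_1-bx_2)-(1+c)x_2^2 .
\end{align*}
The pair $(\Pi,\Delta)$ is $(a,-b^2)$ in (A) and $(1+c,-c^2)$ in (B). In both cases $Q$ is smooth exactly when $\Pi\Delta\neq0$.

\subsubsection{Normal forms}
Let $H$ be regular. If it can be given shape (A), scaling $t$ makes $a=b$. This is row (a). The absolute invariants $\Pi^3/\Delta^2=1/b$ and $I\Pi/\Delta=-c/b$ determine $(b,c)$.

Otherwise $H$ has shape (B), with discriminant $c(c+4)s^2+2bcs+b^2-4a$. If this has a finite zero, move it to $0$. The double root of $H(0,t)=t^2+bt+a$ must be $0$, since (A) is excluded. So $a=b=0$, which is row (b). If there is no finite zero, then $c=-4$. Regularity gives $p\ne2,3$, and then $b=0$ and $a\neq0$. Scaling gives row (c).

In rows (b) and (c) a double root of $H(s,\cdot)$ always equals $s$, so these forms are not in row (a). The discriminant has at least two zeros on $\PP^1$ in row (b), and only one in row (c). Finally, the curve in row (b) consists of the graphs of $t\mapsto\mu^{\pm1}t$, where $\mu+\mu^{-1}=-2-c$. So $c$ is an invariant.

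\subsubsection{The surface $S_G$}
Let $G$ be regular, so that the conic $G=0$ is smooth. On the chord of the twisted cubic $(1,t,t^2,t^3)$ through the points $s$ and $t$, the three quadrics in the definition of $S_G$ are proportional to $(X,Y,Z)=(1,s+t,st)$. The Pl\"ucker vector of this chord is $(X^2,XY,Y^2-XZ,XZ,YZ,Z^2)$. Hence $S_G$ is swept out by a rational normal quartic in $Gr$. For two chords with $X=X'=1$ one has
\[\kappa(w,w')=(Z-Z')^2+(Y-Y')(YZ'-Y'Z).\]
We claim that the form $H$ of $S_G$ is equivalent to $G$.

For $G$ in row (a), parametrize the conic by $Z=t$, $Y=-(t^2+ct+b)/b$. Up to a scalar this gives $H=(s+t+c)(st-b)+b^2$, which has the same $I,\Pi,\Delta$ as $G$. The curve $H=0$ has the smooth point $(\infty,\infty)$ on the diagonal, and the curves of rows (b) and (c) have no such point. So $H$ is equivalent to $G$. For $G=Y^2+cXZ+aX^2$, take $Y=t$, $Z=-(t^2+a)/c$. This gives $H=Y^2+cXZ-acX^2$, which is equivalent to $G$ by scaling $t$. Together with Theorem~\ref{pairs}, this settles species 1 over $\Kb$.

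Now let $K$ be perfect. The surface $S_G$ is singular along the twisted cubic. It has no other singular curve, since an integral plane quartic has at most three singular points. So the twisted cubic on a surface $S/K$ of species 1 is defined over $K$. Having odd degree, it is isomorphic to $\PP^1_K$. It can thus be put in standard position, uniquely up to $\PGL_2(K)$. Then $S=S_G$, where $G$ is unique up to a scalar and can therefore be taken over $K$.

\subsection{$Q$ is a cone or a surface}
Again first let $K=\Kb$. Now $Q$ is given by $\det(l_{ij})=0$ for a $2\times2$ matrix of linear forms. Either the four entries are independent, or $Q$ is a cone in $\PP^3$ and the matrix is symmetric with three independent entries. On $D$ the matrix has generic rank one, so
\[l_{ij}=hu_iv_j,\qquad \deg u+\deg v+\deg B=4 .\]
Here $u,v$ are the pencils cut out by the rulings of $Q$, and $B=\mathrm{div}(h)$ is the pullback of the vertex. Conversely $(u,v,B)$ determines $L$ and the equation of $Q$. A linear relation between the $u_iv_j$ means that $(u,v)$ maps $D$ into a curve of bi-degree $(1,1)$. So the four products are independent if and only if $u,v$ are nonconstant and distinct as pencils.

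\subsubsection{A cone in $\PP^4$}
Here $g=0$ and $W=H^0(L)$. Let $u$ belong to the marked family. The possible degrees of $(u,v)$ are $(2,2)$, $(2,1)$, $(1,2)$, $(3,1)$, $(1,3)$. These are species 2, 3, 4, 8, 7.

\subsubsection{A smooth surface}
Here the $l_{ij}$ span $W$, so $B=0$, and $u,v$ are not ordered. This gives species 9, 5 and 11.

\subsubsection{A cone in $\PP^3$}
Here $v=u$. Put $U=\langle u_1,u_2\rangle$. If $g=1$, then $\deg u=2$ and $W=H^0(L)$. This is species 12. If $g=0$, then $W$ is given by a line in the two-dimensional space $H^0(O(4))/h\,\mathrm{Sym}^2U$.

For $\deg u=2$ there are no base points. The multiplication $U\otimes H^0(O(2))\to H^0(O(4))$ has a kernel of dimension one, hence is surjective. It identifies the quotient above with $U\otimes(H^0(O(2))/U)$. So the line is a fibre of $u$, and we have species 6. For $\deg u=1$ the quotient is $H^0(O(4)|_B)$. The system $W$ has no base points exactly when the line generates $O(4)|_B$. This is species 10.

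\subsubsection{Descent}
These constructions commute with the Galois group. So a pair over a perfect field $K$ gives Galois stable data on $D/K$. Conversely, such data give $C\subset Q$ in a form of $\PP^r$ over $K$, and this form is $\PP^r$ as soon as $Q$ has a $K$-point. A priori the targets of $u$ and $v$ are conics. If $Q$ is a cone, then its base is the product of the two conics ($r=4$) or the one conic ($r=3$). If $Q$ is smooth, then it is their product, or the Weil restriction of one of them from a quadratic extension. In each case the pair is admissible if and only if the conics are projective lines. This proves Theorem~\ref{species}. Formula \eqref{pl} is the evident embedding of $Q$ in $Gr$.\hfill$\square$

\subsection{Normal forms for the pencils}
Let $K=\Kb$.

\emph{Species $2$, $5$.} Two distinct pencils of degree 2 are two lines in the plane $|O(2)|$, so they share exactly one fibre. If it is $[0]+[\infty]$, then $u=t+\alpha/t$ and $v=t+\beta/t$. Under $t\mapsto ct^{\pm1}$ the only invariant is $\lambda=\beta/\alpha$ up to inversion. Interchanging $u$ and $v$ also inverts $\lambda$. If the common fibre is $2[\infty]$, then $u=t^2+\alpha t$ and $v=t^2+\beta t$ with $\alpha\ne\beta$. The substitution $t\mapsto ct+e$ replaces $(\alpha,\beta)$ by $(\alpha+2e,\beta+2e)/c$. We normalize to $\beta=\alpha+1$, and the invariant is $\alpha\in K/2K$. Interchanging $u$ and $v$ replaces $\alpha$ by $-\alpha-1$.

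\emph{Species $3$, $4$, $6$.} Put the given point, or a point of the given fibre, at $\infty$. We may suppose that the fibre through $\infty$ is $[0]+[\infty]$ or $2[\infty]$. In the first case scaling gives $t+1/t$. In the second the pencil is $t^2+\alpha t$, with $\alpha\sim(\alpha+2e)/c$. This is one class for $p\ne2$ and two for $p=2$.

\emph{Species $7$, $8$, $9$.} Suppose that some point has ramification index $2$. Taking its fibre to be $2[\infty]+[0]$ and scaling, we obtain $t^2+at+1/t$. We may still multiply $a$ by a cube root of unity. Conversely, a pencil $(u_1:u_2)$ determines the symmetric form $(u_2(s)u_1(t)-u_1(s)u_2(t))/(s-t)$ up to a scalar. In our case this is $YZ+aXZ-X^2$, and $I^3/\Delta=a^3$. So $a^3$ is an invariant.

If no point has index $2$, then some point has index $3$, and the pencil is a cubic polynomial. If the derivative has a zero, we get $t^3$. Otherwise $p=3$ and we get $t^3+t$.

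\emph{Species $10$.} If $B=[0]+[\infty]$, then $k=t^4+\alpha$ with $\alpha\neq0$, and scaling gives $\alpha=1$. If $B=2[\infty]$, then $k=t^4+\alpha t^3$ with $\alpha\sim(\alpha+4e)/c$. This is one class for $p\ne2$ and two for $p=2$.

\emph{Species $11$, $12$.} The pencils of degree 2 are the points of $\mathrm{Pic}^2(D)$, on which the translations act transitively. So $(D,u)$ is classified by the Jacobian, and $(D,\{u,v\})$ by the Jacobian together with $\pm(v-u)$. The sign is absorbed by the automorphism $-1$. This proves Theorem~\ref{normal}.\hfill$\square$

\section{Symmetrization in bi-degree $(2,2)$}

Let $K$ be any field and let $F(x,y)$ be a form of bi-degree $(d,d)$. A \emph{symmetrizer} of $F$ is an $f\in\PGL_2(K)$ such that $F(fx,y)=F(fy,x)$. By $(x,y)\mapsto xy^T$ we identify $\PP^1\times\PP^1$ with the quadric $Q_0$ defined by $q_0=\det$ on the $2\times2$ matrices. Then $F$ is a form of degree $d$ modulo $q_0$.

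Transposition is the reflection with centre $v_0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and left multiplication by $f$ conjugates $s_{v_0}$ to $s_{fv_0}$. Hence $f\mapsto s_{fv_0}$ \emph{is a bijection from the symmetrizers of $F$ to the reflections of $q_0$, defined over $K$, which fix $F$}.

We need one remark on permutation groups.
\begin{itemize}
\item[$(*)$] If a group acts on a set of at most four points and each of its elements has a fixed point, then the group has a fixed point.
\end{itemize}
Indeed, otherwise there is a single orbit, of size $>1$, or there are two orbits of size $2$. In the first case the average number of fixed points is $1$, so some element has none. In the second case the group would be the union of two proper subgroups.

\begin{theorem}\label{rohn}
Let $K$ be any field. Let $F\ne0$ be a form of bi-degree $(2,2)$, represented by the quadratic form $q$, and let $E\subset Q_0$ be its zero scheme.
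\begin{enumerate}
\item The symmetrizers of $F$ correspond bijectively to the $K$-points outside $Q_0$ which are singular on one of the quadrics $q-\lambda q_0=0$, $\lambda\in K$.
\item Let $E$ be geometrically integral. Let $J=\mathrm{Pic}^0_{E/K}$ and let $P\in J(K)$ be the class of $O_E(1,-1)$. The symmetrizers correspond bijectively to the solutions of $2R=P$ in $J(K)$.
\item If $K=\Kb$, then $F$ has no symmetrizer exactly in the following cases: $E$ is the union of a line and a twisted cubic; $F=F_1(x)F_2(y)$ and just one of $F_1,F_2$ is a square; $p=2$ and $E$ is integral with a cusp.
\item If $K$ is a global field and $F$ has a symmetrizer over almost all completions of $K$, then it has one over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $v\notin Q_0$. Subtracting a unique multiple of $q_0$, we may assume $q(v)=0$. Then
\[q(s_vx)=q(x)-q_0(x,v)\,q(x,v)/q_0(v).\]
Since $q_0$ is irreducible and $q_0(\cdot,v)\ne0$, the last term is a multiple of $q_0$ if and only if $q(\cdot,v)=0$.

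(2) First work over the separable closure $K^s$. The curve $E$ spans $\PP^3$, so every quadric through it is integral. A point $v$ as in (1) is therefore the vertex of a cone over a smooth conic, and $v\notin E$. The conic is a projective line. Projection from $v$ gives a line bundle $M$ of degree $2$ on $E$ with $M^2\cong O_E(1,1)$.

Conversely, since $E$ has arithmetic genus one, such an $M$ has $h^0=2$ and is generated by a basis $m_0,m_1$ of its sections. The products $m_0^2,m_0m_1,m_1^2$ are linear forms on $\PP^3$ without a common zero on $E$. The relation between them defines a cone through $E$. Its vertex is not on $E$, hence not on $Q_0$.

The two constructions are inverse to each other and commute with the Galois group. Put $R=M\otimes O_E(0,-1)$ and take Galois invariants.

(3) If $E$ is integral, then $J$ is an elliptic curve, $\mathbb{G}_m$ or $\mathbb{G}_a$. Further $P\ne0$, since $E$ lies on no curve of bi-degree $(1,1)$. So $P\notin2J(K)$ exactly when $J=\mathbb{G}_a$ and $p=2$. If $E$ contains a smooth conic, then we can take $q=l_1l_2$, where $l_1=0$ is the plane of the conic. The locus $l_1=l_2=0$ is not contained in $Q_0$, so (1) gives a symmetrizer. There remain a line with a twisted cubic, and the products $F_1(x)F_2(y)$. For these the assertion is clear from the bi-degrees and multiplicities of the components.

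(4) Over any field containing $\lambda$, the singular points of $q-\lambda q_0$ form a vector space $N_\lambda$. For $p\ne2$ it is the kernel of the bilinear form. For $p=2$ it is the zero set, in that kernel, of a form $\sum c_ix_i^2$. In both cases $N_\lambda$ commutes with separable field extensions.

Let $\Sigma$ be the set of $\lambda\in K^s$ with $q_0|_{N_\lambda}\ne0$. It is Galois stable. Its elements are roots of the determinant of the bilinear form of $q-\lambda q_0$, so $|\Sigma|\le4$. The completions of $K$ are separable over $K$. By (1), $F$ has a symmetrizer over $K$, or over a completion, if and only if $\prod_{\lambda\in\Sigma}(x-\lambda)$ has a root in that field. By Chebotarev's theorem every element of the Galois group fixes a point of $\Sigma$. Now apply $(*)$.
\end{proof}

For $K=\mathbb{C}$, part (3) is the result of Frobenius. Part (2) requires no rational point on $E$. For $E$ smooth and $K=\mathbb{R}$ it says that $P$ must lie in the identity component of $J(\mathbb{R})$, in agreement with \cite[\S4]{PPT}.

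\section{The Hasse principle in bi-degree $(d,d)$}\label{s4}

Let $K$ be a number field, with absolute Galois group $\mathcal{G}$ and cyclotomic character $\chi$. We say that the Hasse principle holds for $(K,d)$ if every smooth form of bi-degree $(d,d)$ over $K$ which has a symmetrizer over every completion has one over $K$. Here a form is called smooth if its zero scheme is smooth.

\begin{theorem}\label{hasse}
The Hasse principle holds for $(K,d)$ if and only if $d\le2$ or the following three conditions are satisfied.
\begin{enumerate}
\item[(a)] $d\equiv5\bmod6$.
\item[(b)] $\cos(2\pi/m)\in K$ for the largest power $m$ of $2$ dividing $d-1$.
\item[(c)] No prime $\ell\mid d$ with $\cos(2\pi/\ell)\in K$ divides $[K(\zeta_d):K]$.
\end{enumerate}
In particular it holds for $(\mathbb{Q},d)$ if and only if $d\le2$ or $d\equiv5,11,23\bmod24$.
\end{theorem}

For $d=1$ a symmetrizer always exists, and $d=2$ is covered by Theorem~\ref{rohn}. From now on $d\ge3$.

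\subsection{The reflection group of a form}
Let $F$ be smooth. Let $\mathcal{R}(F)$ be the set of reflections over $\mathbb{C}$ which fix $F$, and let $\Gamma$ be the group they generate. It acts on the curve $F=0$, of genus $(d-1)^2\ge4$, with kernel in $\{\pm1\}$. So $\Gamma$ is finite. It is therefore conjugate in $\mathrm{O}_4(\mathbb{C})$ to a real reflection group. The finite set $\mathcal{R}(F)$ is defined over $\Kb$ if $F$ is.

We write $A_1$ for the group generated by one reflection and $I_2(m)$ for the dihedral group with $m$ reflections. Every irreducible finite real reflection group of rank $\ge3$ contains two reflections whose product has order $3$ \cite[Chapter 2]{Hum}.

\begin{lemma}\label{order}
{\rm(1)} The order of a product of two elements of $\mathcal{R}(F)$ divides $d$ or $d-1$.

{\rm(2)} If $d\equiv5\bmod6$, then $\Gamma$ is $A_1^k$ with $k\le4$, or $I_2(m)$ or $I_2(m)\times A_1$ with $m\ge3$, or $I_2(m)\times I_2(n)$ with $m,n\geq 5$ dividing $d$.
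\end{lemma}

\begin{proof}
(1) Choose coordinates with $q_0=\xi\eta-\xi'\eta'$ in which the product is $(\xi,\eta,\xi',\eta')\mapsto(\zeta_m\xi,\zeta_m^{-1}\eta,\xi',\eta')$. Modulo $q_0$ we have $F=\xi^d\varphi(\xi'/\xi,\eta'/\xi)$ with a polynomial $\varphi$. Every monomial of $\varphi$ has degree $\equiv d\bmod m$. By smoothness, $\varphi$ has a monomial of degree $0$ or $1$.

(2) By (1), the irreducible factors of $\Gamma$ have rank $\le2$. Suppose $\Gamma=I_2(m)\times I_2(n)$ with $m,n\ge2$, where $I_2(2)=A_1^2$. A nontrivial rotation in the second factor excludes linear terms from $\varphi$. So $m\mid d$, and by symmetry $n\mid d$.
\end{proof}

For a $\mathcal{G}$-stable set $\mathcal{R}$ of reflections let $V_{\mathcal{R}}$ be the space of forms of bi-degree $(d,d)$ which they fix. It is defined over $K$.

\begin{lemma}\label{generic}
Suppose that the centres of $\mathcal{R}$ span a space of dimension $\ge3$, that $V_{\mathcal{R}}$ contains a smooth form, and that no reflection over $K$ fixes all of $V_{\mathcal{R}}$. Then $V_{\mathcal{R}}$ contains a smooth form over $K$ without a symmetrizer over $K$.
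\end{lemma}

\begin{proof}
Normalize all centres by $q_0(v)=1$. Let $s_v$ fix some smooth $F\in V_{\mathcal{R}}$. By Lemma~\ref{order}(1), the numbers $q_0(v,v')$ with $s_{v'}\in\mathcal{R}$ lie in a finite set which depends only on $d$. The $v'$ span a nondegenerate subspace of dimension $\geq3$, since they belong to a real reflection group. So there are only finitely many possibilities for $v$. Each of those $s_v$ which is defined over $K$ fixes a proper subspace of $V_{\mathcal{R}}$. A general $K$-point of $V_{\mathcal{R}}$ is smooth and avoids these subspaces.
\end{proof}

\subsection{The conditions are sufficient}
Assume (a), (b), (c), and let $F$ have a symmetrizer over almost all completions. By Chebotarev's theorem each element of $\mathcal{G}$ fixes a point of $\mathcal{R}(F)$. We go through Lemma~\ref{order}(2) to find a common fixed point. For $A_1^k$ use $(*)$. For $I_2(m)\times A_1$ take the unique central reflection.

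Consider a $\mathcal{G}$-stable factor $I_2(m)$, and let $\rho$ generate its rotations. Comparing eigenvalues gives $\sigma(\rho)=\rho^{\varepsilon(\sigma)\chi(\sigma)}$ for a character $\varepsilon:\mathcal{G}\to\{\pm1\}$. So $\mathcal{G}$ acts on the $m$ reflections by affine maps of $\ZZ/m$ with linear part $\varepsilon\chi$. It has a fixed point if it has one modulo each prime power $\ell^k$ exactly dividing $m$.

\emph{The case $\Gamma=I_2(m)$.} No element acts on $\ZZ/\ell^k$ as a nontrivial translation. So the image of $\mathcal{G}$ is isomorphic to its group of linear parts. This group is cyclic; for $\ell=2$ it lies in $\{\pm1\}$, by (b) and Lemma~\ref{order}(1). A fixed point of a generator is fixed by $\mathcal{G}$.

\emph{The case $\Gamma=I_2(m)\times I_2(n)$.} An element interchanging the factors would fix no reflection, so both factors are $\mathcal{G}$-stable. Let $N$ be the common kernel of $\chi\bmod d$ and of the two characters $\varepsilon$. It acts on $\ZZ/m$ and on $\ZZ/n$ by translations, so each of its elements acts trivially on one of them. Since $N$ is not a union of two proper subgroups, it acts trivially on, say, $\ZZ/m$.

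Thus the abelian group $\mathcal{G}/N$, of order dividing $4[K(\zeta_d):K]$, acts on $\ZZ/\ell^k$, and $\ell$ is odd. An element with linear part $\not\equiv1\bmod\ell$ has a unique fixed point, which is then fixed by the whole group. If there is no such element, then $\cos(2\pi/\ell)\in K$ and $\mathcal{G}/N$ acts through an $\ell$-group. By (c) this action is trivial.

\subsection{The conditions are necessary}
We use a standard consequence of Chebotarev's theorem, applied to ray class fields. Given number fields $K\subset L\subset L'$ and a nonzero ideal $\mathfrak m$ of $L$, there are infinitely many primes of $L$ which have a totally positive generator $\varpi\equiv1\bmod\mathfrak m$ and lie over a prime of $K$ that splits completely in $L'$.

In each of the three cases below we construct a $\mathcal{G}$-stable set $\mathcal{R}$ which contains a reflection over every completion. Every form in $V_{\mathcal{R}}(K)$ then has a symmetrizer everywhere locally, and we show that some smooth one has none over $K$.

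\subsubsection{$d$ odd and $d\equiv0,1\bmod3$}
Choose totally positive generators $a,b\equiv1\bmod8$ of distinct primes of $K$, such that $(a)$ splits completely in $K(i)$ and $(b)$ in $K(i,\sqrt a)$. The Hilbert symbol $(a,b)$ is trivial at every place other than $(a)$, and by reciprocity also at $(a)$. Hence $\langle1,-a,-b,ab\rangle\cong q_0$, and $b$ is a square at $(a)$.

None of $-a,-b,ab$ is a square in $K$, but one of them is a square in each completion. At the places over $2$ and $\infty$ take $ab$. At $(a)$ take $-b$, and at $(b)$ take $-a$. At the other places they are three units whose product is a square.

Write $q_0=x_0^2+\dots+x_3^2$, where $x_0$, $x_1/\sqrt{-a}$, $x_2/\sqrt{-b}$, $x_3/\sqrt{ab}$ are coordinates over $K$. Let $\mathcal{R}$ consist of the six reflections $x_i\leftrightarrow\pm x_j$ with $1\le i<j\le3$. Their fields of definition are $K(\sqrt{ab})$, $K(\sqrt{-b})$ and $K(\sqrt{-a})$.

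The space $V_{\mathcal{R}}$ contains the monomials of degree $d$ in $x_0$, $f_3=x_1x_2x_3$ and $f_4=x_1^4+x_2^4+x_3^4$. Since $d=3i+4j$ for some $i,j\ge0$, the base locus is a finite subset of the conic $x_0=0$. At a point of this conic with $f_3\ne0$, the form $f_3^{d/3}$ or $x_0f_3^{(d-1)/3}$ vanishes to order $\le1$. At a point with $f_3=0$ one has $f_4\neq0$, and the same is true of $x_0f_4^{(d-1)/4}$ or $f_3f_4^{(d-3)/4}$. By Bertini's theorem the general member of $V_{\mathcal{R}}$ is smooth.

A reflection which fixes $x_0^d$ and $x_0^{d-3}f_3$ modulo $q_0$ fixes $x_0$ and permutes the three conics $x_i=0$, $i\geq 1$. So it is a signed permutation fixing $f_3$, and it belongs to $\mathcal{R}$. Lemma~\ref{generic} applies.

\subsubsection{$d$ even, or $d$ odd and {\rm(c)} false}\label{torus}
For $\delta\in K^*$ let $T$ be the torus $\alpha^2-\delta\beta^2=1$. We write its points as $c=\alpha+\beta\sqrt\delta$. The group $\mathcal{G}$ acts on $T[m]$ by $\varepsilon\chi$, where $\varepsilon$ is the character of $K(\sqrt\delta)$. The group $H^1(K,T)$ is $K^*$ modulo the norms from $K(\sqrt\delta)$, and is killed by $2$. Write
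\[q_0=(x^2-\delta y^2)-(z^2-\delta w^2)=\xi\eta-\xi'\eta',\]
with $\xi,\eta=x\pm y\sqrt\delta$ and $\xi',\eta'=z\pm w\sqrt\delta$. The reflections with centre in the $(x,y)$-plane are the maps $r_c:(\xi,\eta)\mapsto(c\eta,\xi/c)$ with $c\in T$. The field of definition of $r_c$ is that of the point $c$. Define $r'_c$ in the same way on $(\xi',\eta')$.

\emph{First step.} We choose $\delta$, a prime power $m=\ell^k\geq 3$ dividing $d$, a prime $n\mid d$ with $n\equiv d\bmod 2$, and $A'\in T(K)$, with the following two properties. The group $\mathcal{G}$ acts trivially on $T[m/\ell]$. The solutions of $c^n=A'$ in $T$ all have the same field of definition $M$, and $K\ne M\subset K(T[m])$.

\begin{itemize}
\item If $4\mid d$, take $m=4$, $n=2$, $A'=-1$, and $\delta$ such that $-\delta$ is not a square.
\item If $d\equiv2\bmod4$, take $n=2$ and an odd prime $m=\ell$ dividing $d$. If $[K(\zeta_\ell):K]$ is even, take $\delta=1$ and a nonsquare $A'$ with $\sqrt{A'}\in K(\zeta_\ell)$. If it is odd, take a nonsquare $\delta=1+e^2$ with $e\in K$, and $A'=(\delta+e\sqrt\delta)^2/\delta$. The square roots of $A'$ are $(\alpha,\beta)=\pm(\sqrt\delta,e/\sqrt\delta)$. So $M=K(\sqrt\delta)$, which lies in $K(T[\ell])$ because $\varepsilon$ is a power of $\varepsilon\chi \bmod\ell$.
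\item If $d$ is odd and the prime $n$ violates (c), take $\delta=(\zeta_n-\zeta_n^{-1})^2$. Then $\mathcal{G}$ acts trivially on $T[n]$. Let $m=\ell^k$ be the least prime power dividing $d$ with $n\mid[K(T[m]):K]$. If $\ell\ne n$, then $k=1$. If $\ell=n$, then $[K(T[m/\ell]):K]$ is a power of $n$, hence $1$. Let $M\subset K(T[m])$ be cyclic of degree $n$ over $K$. It defines a class in $H^1(K,T[n])$. Since $n$ is odd, this group is $T(K)/T(K)^n$, and we obtain $A'$.
\end{itemize}

\emph{Second step.} Let $\Omega$ consist of the infinite places and the places where $2\ell\delta$ or $\delta$ is not a unit. Choose a prime element $\varpi$ of $K(\sqrt\delta)$ which is an $\ell$-th power at all places over $\Omega$, and which lies over a prime outside $\Omega$ that splits completely in $M(\sqrt\delta)$. Put $A_0=\varpi/\bar\varpi\in T(K)$, or $A_0=\varpi$ if $\delta$ is a square. Put $A=A_0^{m/\ell}$ and
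\[\mathcal{R}=\{r_c\mid c^m=A\}\cup\{r'_c\mid c^n=A'\}.\]
At a place in $\Omega$, $A$ is an $m$-th power. At a place which splits completely in $M$, $A'$ is an $n$-th power. At any other place the set $\{c^m=A\}$ is unramified. Identify it with $\ZZ/m$, taking an $\ell$-th root of $A_0$ as origin. Frobenius acts by $j\mapsto aj+b$, where $a-1$ and $b$ are multiples of $m/\ell$. Moreover $a\ne1$, because Frobenius is nontrivial on $M$. So it has a fixed point. Thus $\mathcal{R}$ contains a reflection over every completion.

\emph{Third step.} The space $V_{\mathcal{R}}$ contains
\[F_1=\xi^d+A^{d/m}\eta^d,\quad F_2=\xi'^d+A'^{d/n}\eta'^d,\quad F_3=(\xi'^n+A'\eta'^n)(\xi\eta)^{(d-n)/2}.\]
Put $(\xi,\eta,\xi',\eta')=(1,st,s,t)$. For general $\lambda$, the curve $F_1+\lambda F_2=0$ is the preimage under $(s,t)\mapsto(s^d,t^d)$ of a smooth curve of bi-degree $(1,1)$ which avoids $\{0,\infty\}^2$. So it is smooth.

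The curve $F_1=0$ consists of $d$ smooth conics, whose planes meet in the line $\xi=\eta=0$. A reflection which fixes $F_1$ preserves this line, and so is an $r_c$ or an $r'_c$. If $r_c$ fixes $F_1$, then $c^d=A_0^{d/\ell}$. The valuation at $\varpi$ shows that $c\notin T(K)$. If $r'_c$ fixes $F_3$, then $c^n=A'$, and again $c\notin T(K)$. Lemma~\ref{generic} applies.

\subsubsection{$d\equiv5\bmod6$ and {\rm(b)} false}
We keep the notation $T$, $r_c$, $r'_c$ of \S\ref{torus}. Let $e\ge2$ be maximal with $\cos(2\pi/2^e)\in K$. Then $m=2^{e+1}$ divides $d-1$, and $K_1=K(\cos(2\pi/m))$ is quadratic over $K$. Choose a totally positive prime element $\varpi\equiv1\bmod8$ of $K$ which splits in $K_1$. All decomposition groups of the biquadratic extension $K_1(\sqrt\varpi)/K$ are then cyclic.

Take $\delta=-\varpi$. Then $\mathcal{G}$ acts on $T[m]$ through the Galois group of this extension, with image $\{\pm1\}\times\{1,1+2^e\}$. Lift this to an affine action on $\ZZ/m$ by the commuting involutions
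\[j\mapsto-j,\qquad j\mapsto(1+2^e)j+2^e .\]
The first fixes only $0$ and $2^e$, the second fixes exactly the odd $j$, and their product fixes $2^{e-1}$. We obtain a $T[m]$-torsor which has a point over every completion but none over $K$. By the Hasse norm theorem its image in $H^1(K,T)$ is trivial. So it is $\{c^m=A\}$ for some $A\in T(K)$. Put $\mathcal{R}=\{r_c\mid c^m=A\}$.

The space $V_{\mathcal{R}}$ contains all binary forms of degree $d$ in $\xi',\eta'$. So its base locus is contained in the two points $\xi'=\eta'=0$ of $Q_0$. The member $\xi'(\xi^m+A\eta^m)^{(d-1)/m}$ is smooth at these points. Hence a general $F\in V_{\mathcal{R}}(K)$ is smooth. By Lemma~\ref{order}(2), every element of $\mathcal{R}(F)$ is an $r_c$ or an $r_c'$.

Modulo $q_0$ there is a unique expansion $F=f_0+\sum_{j>0}(\xi^jf_j+\eta^jf_{-j})$ with binary forms $f_j(\xi',\eta')$. For general $F$ the zeros of $f_0$ have no nontrivial projective symmetry, since $d\ge5$. So no $r_c'$ fixes $F$. Also $f_{-m}=Af_m\ne0$, so $r_c$ fixes $F$ only if $c^m=A$. Thus $\mathcal{R}(F)=\mathcal{R}$, and $F$ has no symmetrizer over $K$. This completes the proof of Theorem~\ref{hasse}.\hfill$\square$

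\end{document}
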